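# A short proof of the Baldomá–Martín theorem on the inner equation of generalized standard maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldomá and Martín constructed the stable and unstable solutions of the inner equation of a generalized standard map and gave an exact, exponentially small formula for their difference. We give a short, self-contained proof of both results. It treats the polynomial and trigonometric cases together, for every degree and with analytic dependence on a parameter. The only tools are elementary complex analysis and the contraction principle.

## 1. The theorems

Write
$$\Delta^2u(z)=u(z+1)-2u(z)+u(z-1),\qquad W(u,v)(z)=u(z)v(z+1)-u(z+1)v(z).$$
Let $n\ge2$ be an integer, $r=2/(n-1)$ and $B=\{|\mu|<\mu_0\}$. Let $G(y,\mu)$ be bounded and holomorphic on $\{|y|<\varrho\}\times B$. The *inner equation* is
$$\Delta^2\phi=g(\phi),\tag{1}$$
where $g$ and the associated constants are as follows.

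| | polynomial case | trigonometric case |
|---|---|---|
| $g(\phi)$ | $-\phi^n+G(\phi,\mu)$ | $-e^{(n-1)\phi}+G(e^\phi,\mu)$ |
| hypothesis | $G=O(y^{n+1})$ | $G=O(y^n)$ |
| $c$ is a fixed root of | $c^{n-1}=-r(r+1)$ | $e^{(n-1)c}=-r$ |
| leading term $\phi_*$ | $cz^{-r}$ | $c-r\log z$ |
| $(\ell,d)$ | $(r+2,\,c)$ | $(2,\,1)$ |

In both cases $2\le\ell\le4$ and $\phi_*'=-rd\,z^{1-\ell}$. Put
$$\lambda=\ell(\ell-1),\qquad \kappa=-\frac1{rd(2\ell-1)},\qquad \sigma=\begin{cases}1,&n=3,\\0,&n\ne3.\end{cases}$$

For $\gamma,\rho>0$ define
$$D^s_{\gamma,\rho}=\{|\operatorname{Im}z|+\gamma\operatorname{Re}z>\rho\},\qquad D^u_{\gamma,\rho}=-D^s_{\gamma,\rho},$$
$$\Sigma_{\gamma,\rho}=\{\operatorname{Im}z<-\gamma|\operatorname{Re}z|-\rho\}.$$
The sector $\Sigma$ is the lower component of $D^s\cap D^u$. We take $\arg z\in(-\pi,\pi)$ on $D^s$ and $\arg z\in(-2\pi,0)$ on $D^u$, so that the branches agree on $\Sigma$.

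Unless stated otherwise, functions are holomorphic in $(z,\mu)$. All estimates are uniform in $\mu\in B$, and we suppress $\mu$. Difference equations are required to hold where all their terms are defined. After replacing $\rho$ by $\rho+\gamma$, they hold at every point of the domain.

We use formal series $\sum_{k\ge0}z^{-kr}P_k(\log z)$, where the $P_k$ are polynomials whose coefficients are bounded holomorphic functions of $\mu$. For odd $n$, call such a series *admissible* if $\deg P_k\le kr$ for all $k$. For even $n$, call it admissible if it contains no logarithms. Lemma 3 below gives a formal solution of (1),
$$\hat\phi=\phi_*+z^{2-\ell}\sum_{k\ge1}z^{-kr}P_k(\log z),\qquad\text{with the sum admissible.}\tag{2}$$
For even $n$ it is unique. For odd $n$ the coefficient of $z^{1-\ell}$ is free, and we fix it to be zero or any other bounded holomorphic function of $\mu$.

Let $\hat\phi_N$ be the truncation of (2) at $k=N$. Let $\phi_0$ be the truncation that keeps the powers of $z$ down to and including $z^{-r-2}$, with their logarithms.

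**Theorem 1 (existence).** *For every $\gamma>0$ and all sufficiently large $\rho$, equation (1) has exactly one solution $\phi^s$ on $D^s_{\gamma,\rho}$ and exactly one solution $\phi^u$ on $D^u_{\gamma,\rho}$ such that*
$$\phi^{u,s}=\phi_0+O(z^{-r-2}).$$
*Solutions belonging to different $\gamma,\rho$ agree on their common domain. Moreover, $\hat\phi$ is their asymptotic expansion: given $\gamma$ and $a$, for every large $N$ there is $\rho$ such that $\phi^{u,s}=\hat\phi_N+O(z^{-a})$ on $D^{u,s}_{\gamma,\rho}$.*

**Theorem 2 (difference).** *For every $\gamma>0$ and all sufficiently large $\rho$, we have on $\Sigma_{\gamma,\rho}$*
$$\phi^u-\phi^s=\zeta_1\sum_{k<0}p^1_k(\mu)e^{2\pi ikz}+\zeta_2\sum_{k<0}p^2_k(\mu)e^{2\pi ikz}.$$
*The series converge, the $p_k^j$ are holomorphic on $B$, and*
$$W(\zeta_1,\zeta_2)=1,$$
$$\zeta_1=\partial_z\phi^s+O(z^{\ell-1}e^{-2\pi iz}),\qquad \zeta_2=\kappa z^\ell+O(z^{\ell-r}\log^\sigma z).$$

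These statements contain Theorems 3.3 and 3.4 of [BM]. The domain $E_{\gamma,\rho}$ used there is $\Sigma_{\gamma,\rho}$ with its tip removed. Our bound for $\zeta_2$ equals theirs for $n\ge3$ and is better by one power of $z$ for $n=2$.

Two details of the printed statements need correcting.

* **The sign of $\kappa$.** It is printed with the opposite sign in [BM], which would make the Wronskian tend to $-1$; see (7). The construction in their Lemma 7.5 yields the sign used here.
* **Boundedness of $G$.** This is implicit in [BM] and is automatic after any shrinking of the bidisk. Uniform estimates on all of $B$ can fail without it. In the polynomial case with $G=y^{2n}/(\mu_0-\mu)$, the function $\phi_0$ does not depend on $\mu$. At a fixed large real $z$, a uniform estimate would keep $\Delta^2\phi^s+(\phi^s)^n$ bounded and $\phi^s$ away from zero. This contradicts (1) as $\mu\to\mu_0$.

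## 2. Previous work and what is new

The inner equation of the standard map was introduced by Lazutkin [L] and treated rigorously by Gelfreich [G]. Resurgence theory gives finer information for the Hénon map [GS] and for perturbed McMillan maps [MSS]. The general theorems above are due to Baldomá and Martín [BM], whose proof is the only one I know in this generality. The recent paper [BGM] on the splitting itself refers to [BM] for the general study of the inner equation. I have been able to consult only part of its introduction.

The proof in [BM, §§5–7] builds fundamental solutions of a model equation and inverts that equation by variation of constants, first on $D^{u,s}$ and again on the sector. On the sector it uses two contour-integral inverses of the first difference operator. These act on spaces with arbitrary power and logarithmic weights, and the computations proving their bounds are omitted. A first solution of the linear equation for $\phi^u-\phi^s$ is then found by iteration, and a second by reduction of order in three cases. A further iteration, in a space of growing functions, gives the estimate for $\zeta_1$.

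**The contribution of this note is a simpler proof.** Three observations replace those constructions.

1. With a suitable weight of order $a$, the sum $\sum_{k\ge1}kf(z+k)$ inverts $\Delta^2$ with norm at most $1/(a(a+1))$. For large $a$, even the linear part of $g$ is therefore a small perturbation. No model solutions or variation of constants are needed.
2. The sector is an intersection of two half-planes. A Laurent-type decomposition reduces the linear equation on the sector to the same sum.
3. With $\Theta=\phi^u-\phi^s$, the explicit function
$$\tfrac12(\phi^u+\phi^s)'+\pi i\,\Theta$$
solves the linear equation for $\Theta$ up to a *quadratic* error. It already satisfies the estimate required of $\zeta_1$.

As a result, we only solve equations with rapidly decaying right-hand sides. No space of growing functions, logarithmic weight or exceptional exponent occurs in the estimates.

The linear equation for $\Theta$, the use of periodic Wronskians, and the division by $e^{-2\pi iz}$ in the last step are taken from [BM]. Correcting a long truncation of a formal solution by iteration is classical [W]. Splitting a function by a Cauchy integral and summing the parts in opposite directions goes back to Lazutkin and Gelfreich; see [G] and [M, §4.1]. Lemma 5 is an elementary case of bounded separation of singularities [K]. No result from these papers is assumed below.

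## 3. Formal solutions

**Lemma 3.**

*(a) Equation (1) has a formal solution (2). It is unique, except that for odd $n$ the coefficient of $z^{1-\ell}$ is free.*

*(b) The equation $\Delta^2u=g'(\hat\phi)u$ has the formal solutions $\hat\phi'$ and*
$$\hat\zeta=\kappa z^\ell\Big(1+\sum_{k\ge1}z^{-kr}Q_k(\log z)\Big),$$
*where the $Q_k$ are polynomials and $\deg Q_1\le\sigma$.*

*Proof.* Admissible series are closed under sums, products and $z\partial_z$, and they include $z^{-2}=z^{-(n-1)r}$. Formally, $\Delta^2=\partial_z^2+\frac1{12}\partial_z^4+\cdots$. Hence, for any $\phi$ of the form (2), the series
$$z^\ell\big(\Delta^2\phi-g(\phi)\big)\qquad\text{and}\qquad z^2g'(\phi)$$
are admissible. By the choice of $c$, their terms with $k=0$ are $0$ and $\lambda$, respectively. For a polynomial $P$ it follows that
$$\big(\Delta^2-g'(\phi)\big)\big(z^bP(\log z)\big)=z^{b-2}(\Lambda_bP)(\log z)+\text{lower powers of }z,$$
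where
$$\Lambda_b=(\partial+b)(\partial+b-1)-\lambda=(\partial+b-\ell)(\partial+b+\ell-1).$$
On polynomials, $\partial+\beta$ is always surjective. It is bijective and preserves degrees if $\beta\ne0$.

(a) The equation at order $k\geq1$ is $\Lambda_{2-\ell-kr}P_k=R_k$. Here $R_k$ is the $k$-th coefficient of an admissible series determined by $P_1,\dots,P_{k-1}$. The first factor of this operator is bijective, and the second is $\partial+1-kr$. If $kr\ne1$, then $P_k$ is unique and has the degree of $R_k$.

The case $kr=1$ occurs only for odd $n$. The earlier $P_j$ then have degree at most $jr<1$, so $R_k$ is constant. Thus $\deg P_k\le1$, and the constant term of $P_k$ is free.

(b) Differentiating (1) gives the solution $\hat\phi'$. For $\hat\zeta$, note that $\Lambda_\ell1=0$. The successive equations $\Lambda_{\ell-kr}Q_k=\tilde R_k$ are solvable by surjectivity. The polynomial $\tilde R_1$ is the coefficient of $z^{-r}$ in an admissible series, so its degree is at most $\sigma$. Finally, $\Lambda_{\ell-r}$ preserves degrees because $0<r<2\ell-1$. ∎

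By Taylor's formula, these formal operations, applied to a truncation, give the asymptotic expansions of the corresponding functions. Sufficiently long truncations therefore solve the equations up to any prescribed power of $1/z$.

We also record a direct consequence of the formulas for $g$. As $z\to\infty$,
$$y=\phi_*(z)+o(z^{2-\ell})\quad\Longrightarrow\quad g'(y)=(\lambda+o(1))z^{-2},\qquad g''(y),\ g'''(y)=O(1).\tag{3}$$

## 4. One sum, and the proof of Theorem 1

On $D^s_{\gamma,\rho}$ use the weight $w(z)=\operatorname{Re}z+2|\operatorname{Im}z|/\gamma$. It satisfies
$$w(z+1)=w(z)+1,\qquad w>\rho/\gamma,\qquad \frac{|z|}{1+\gamma}\le w\le\Big(1+\frac2\gamma\Big)|z|.$$
Let $\Omega\subset D^s_{\gamma,\rho}$ be any set with $\Omega+1\subset\Omega$. For functions on $\Omega\times B$, holomorphic or not, put
$$\|f\|_a=\sup w^a|f|,\qquad Sf(z)=\sum_{k\ge1}k\,f(z+k).$$

**Lemma 4.** *Let $a>2$. If $\|u\|_a<\infty$, then $S\Delta^2u=u$ and $\Delta^2Su=u$. Moreover,*
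$$\|Sf\|_a\le\frac{\|f\|_{a+2}}{a(a+1)}.$$

*Proof.* The sums converge absolutely. In both $S\Delta^2u(z)$ and $\Delta^2Su(z)$, the coefficient of $u(z+j)$ is $(j+1)_+-2j_++(j-1)_+$. This is $1$ for $j=0$ and $0$ otherwise.

If $F''$ is convex, then $\Delta^2F(x)=\int_{-1}^1(1-|t|)F''(x+t)\,dt\ge F''(x)$. Hence $a(a+1)w^{-a-2}\le\Delta^2(w^{-a})$ on $\Omega+1$. Applying the positive operator $S$ gives $a(a+1)S(w^{-a-2})\le w^{-a}$. ∎

When $\Omega$ is open, $S$ preserves holomorphy, by uniform convergence. Put
$$a_0=2(\lambda+1)(1+2/\gamma)^2>6.$$
Lemma 4 gives the following implication, whatever the value of $\rho$:
$$a\ge a_0,\quad |h|\le(\lambda+1)|z|^{-2}\quad\Longrightarrow\quad\|S(hu)\|_a\le\tfrac12\|u\|_a.\tag{4}$$
On $D^u$ the same statements hold with the weight $w(-z)$ and the sum $\sum_{k\ge1}kf(z-k)$. It is therefore enough to write the proof for $\phi^s$.

**Proof of Theorem 1.** *Existence.* Take any $a\ge a_0$. Let $N\ge n$ be so large that $\Delta^2\hat\phi_N-g(\hat\phi_N)=O(z^{-a-3})$. On the holomorphic functions on $D^s_{\gamma,\rho}\times B$ with $\|\psi\|_a\le1$, consider
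$$\mathcal F(\psi)=S\big[g(\hat\phi_N+\psi)-\Delta^2\hat\phi_N\big].$$
For large $\rho$ this map is defined, and (3) gives $|g'(\hat\phi_N+\psi)|\le(\lambda+1)|z|^{-2}$ throughout the ball. By (4), its Lipschitz constant is at most $1/2$. Also $\|\mathcal F(0)\|_a=O(1/\rho)$, which is at most $1/2$ for large $\rho$.

Thus $\mathcal F$ has a fixed point $\psi$, and $\phi^s=\hat\phi_N+\psi$ solves (1). It satisfies
$$\phi^s=\hat\phi_N+O(z^{-a})=\phi_0+O(z^{-r-2}).$$

*Uniqueness.* Let $u$ be the difference of two solutions of the form $\phi_0+O(z^{-r-2})$, possibly with different $\gamma,\rho$. On a real half-line $\Omega=[R,\infty)$ with $R$ large, we have $w=z$. By (3), $\Delta^2u=hu$ there, with $|h|\le(\lambda+1)z^{-2}$. Lemma 4 gives $u=S(hu)$ and
$$\|u\|_{r+2}\le\frac{\lambda+1}{(r+2)(r+3)}\,\|u\|_{r+2}.$$
The factor is less than $1$, since $\lambda\le(r+2)(r+1)$. So $u$ vanishes on the half-line, and hence on the common domain, which is connected.

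In particular, $\phi^s$ does not depend on $a$ or $N$. This proves the asymptotic expansion. ∎

## 5. The linear equation on the sector

The sector $\Sigma=\Sigma_{\gamma,\rho}$ is the intersection of the half-planes
$$H^s=\{-\operatorname{Im}z+\gamma\operatorname{Re}z>\rho\}\subset D^s,\qquad H^u=\{-\operatorname{Im}z-\gamma\operatorname{Re}z>\rho\}\subset D^u.$$
They satisfy $H^s+1\subset H^s$ and $H^u-1\subset H^u$.

**Lemma 5.** *Every bounded holomorphic $f$ on $\Sigma$ can be written as $f^s+f^u$, where $f^{s,u}$ is holomorphic on $H^{s,u}$, depends linearly on $f$, and satisfies $\sup|f^{s,u}|\le C\sup|f|$. The constant $C$ depends only on $\gamma$.*

*Proof.* Write $\gamma=\cot\theta$ with $0<\theta<\pi/2$, and use the coordinate $\tau$ given by $z=-i\rho-ie^\tau$. Then $\Sigma$, $H^s$ and $H^u$ become the strips
$$|\operatorname{Im}\tau|<\theta,\qquad-\theta<\operatorname{Im}\tau<\pi-\theta,\qquad\theta-\pi<\operatorname{Im}\tau<\theta.$$
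For $|b|<\theta$ put
$$I_b(\tau)=\frac1{2\pi i}\int_{\mathbb R+ib}f(t)\,\frac{e^{-(t-\tau)^2}}{t-\tau}\,dt.$$
Define $f^s(\tau)=I_b(\tau)$ with any $b<\operatorname{Im}\tau$, and $f^u(\tau)=-I_b(\tau)$ with any $b>\operatorname{Im}\tau$. By Cauchy's theorem the choices of $b$ do not matter. By the residue theorem, $f^s+f^u=f$ on $\Sigma$.

Taking $b=-\theta/2$ bounds $f^s$ where $\operatorname{Im}\tau\ge0$. Taking $b=\theta/2$ bounds $f^u$ where $\operatorname{Im}\tau\le0$. The remaining parts of their domains lie in $\Sigma$, and there the bounds follow from $f^s+f^u=f$. ∎

**Lemma 6.** *Let $L=\Delta^2-V$, where $V=(\lambda+o(1))z^{-2}$ on $\Sigma$, and let $a\ge a_0$ be an integer. If $\rho$ is large, then for every $f=O(z^{-a-2})$ on $\Sigma$ the equation $Lu=f$ has a solution $u=O(z^{-a})$ on $\Sigma$.*

*Proof.* First take $V=\lambda z^{-2}$. On $H^s$, the map $u\mapsto S(f+\lambda z^{-2}u)$ is a contraction by (4). Its fixed point solves $Lu=f$, is linear in $f$, and satisfies $\|u\|_a\le\|f\|_{a+2}$. The same holds on $H^u$.

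For $f$ on $\Sigma$, split $z^{a+2}f$ by Lemma 5 and divide both parts by $z^{a+2}$. Solve on each half-plane and add the solutions. This gives a linear right inverse $T$ of $\Delta^2-\lambda z^{-2}$ on $\Sigma$, with
$$\sup|z^aTf|\le C\sup|z^{a+2}f|$$
and $C$ independent of $\rho$.

For general $V$, take $\rho$ so large that $C\sup_\Sigma|z^2V-\lambda|\le1/2$. Then $u\mapsto T\big(f+(V-\lambda z^{-2})u\big)$ is a contraction for the norm $\sup|z^au|$. Its fixed point solves $Lu=f$. ∎

## 6. Proof of Theorem 2

Fix $\gamma$ and an integer $a\ge a_0$. We increase $\rho$ finitely many times without further mention. Put
$$q=e^{-2\pi iz},\qquad\Theta=\phi^u-\phi^s,\qquad V=\int_0^1g'(\phi^s+t\Theta)\,dt,\qquad L=\Delta^2-V.$$
Then $L\Theta=0$, and $L$ commutes with multiplication by $1$-periodic functions. On $\Sigma$, the function $q$ decays faster than every power of $z$. By Theorem 1, $\Theta=O(z^{-a})$ and $V$ has the asymptotic expansion $g'(\hat\phi)$. In particular, Lemma 6 applies.

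We use two standard facts.

*Differentiation.* Each $z\in\Sigma_{\gamma,2\rho}$ is the centre of a disc of radius $c_\gamma|z|$ contained in $\Sigma_{\gamma/2,\rho}$, for some constant $c_\gamma>0$. By Cauchy's inequality, an estimate $f=O(z^b)$ valid for every $\gamma$ and large $\rho$ implies $f'=O(z^{b-1})$ in the same sense.

*Wronskians.* If $Lu=Lv=0$, then
$$W(u,v)(z)-W(u,v)(z-1)=u\Delta^2v-v\Delta^2u=0.$$
So $W(u,v)$ is a holomorphic function of $q$ in a punctured disc. If it tends to a constant $\omega$ as $\operatorname{Im}z\to-\infty$, the singularity at $q=0$ is removable. The Schwarz lemma then gives
$$W(u,v)=\omega+\sum_{k\ge1}\omega_k(\mu)q^k=\omega+O(q),\tag{5}$$
with $\omega_k$ holomorphic on $B$. We also have Cramer's identity
$$W(u,v)\,\Theta=W(\Theta,v)\,u+W(u,\Theta)\,v.\tag{6}$$

**Step 1: $\Theta$ is exponentially small.** Let $u_1,u_2$ be truncations of $\hat\phi',\hat\zeta$. By Lemma 3(b), Theorem 1 and differentiation, we can take them so long that
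$$Lu_j=O(z^{-a-2}),\qquad(\phi^s)'=u_1+O(z^{-a}).$$
Lemma 6 corrects them to exact solutions $\eta_j=u_j+O(z^{-a})$ of $L\eta_j=0$.

The $u_j$ are finite sums of powers and logarithms, with leading terms $-rd\,z^{1-\ell}$ and $\kappa z^\ell$. Hence
$$W(u_1,u_2)=u_1u_2'-u_1'u_2+o(1)\longrightarrow-rd\,\kappa(2\ell-1)=1.\tag{7}$$
Since $a>\ell$, changing the $u_j$ by $O(z^{-a})$ does not affect this limit. Thus $W(\eta_1,\eta_2)\to1$.

For the same reason, $W(\Theta,\eta_2)$ and $W(\eta_1,\Theta)$ tend to zero. By (5) they are $O(q)$, and (6) gives $\Theta=O(qz^\ell)$. The function $\Theta$ does not depend on $\gamma$, which was arbitrary. We may therefore differentiate the estimate for $\Theta/q$:
$$\Theta=O(qz^\ell),\qquad\Theta'+2\pi i\,\Theta=q\,(\Theta/q)'=O(qz^{\ell-1}).\tag{8}$$

**Step 2: the solution $\zeta_1$.** Define
$$\xi=\tfrac12(\phi^u+\phi^s)'+\pi i\,\Theta.$$
By (8),
$$\xi=(\phi^s)'+\tfrac12(\Theta'+2\pi i\,\Theta)=(\phi^s)'+O(qz^{\ell-1}).\tag{9}$$
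Differentiating (1) and using $L\Theta=0$, we obtain
$$\begin{aligned}2L\xi&=\big(g'(\phi^u)-V\big)(\phi^u)'+\big(g'(\phi^s)-V\big)(\phi^s)'\\&=\big(g'(\phi^u)+g'(\phi^s)-2V\big)(\phi^s)'+\big(g'(\phi^u)-V\big)\Theta'.\end{aligned}$$
In the last line, the first bracket is twice the error of the trapezoidal rule for the integral defining $V$. It is $O(\Theta^2)$, because $g'''$ is bounded by (3). The second bracket is $O(\Theta)$, because $g''$ is bounded. Since $(\phi^s)'$ is bounded, (8) yields
$$L\xi=O(q^2z^{2\ell}).$$

In particular $q^{-1}L\xi=O(z^{-a-2})$. Lemma 6 gives $v=O(z^{-a})$ with $Lv=q^{-1}L\xi$. Set
$$\zeta_1=\xi-qv.$$
Then $L\zeta_1=0$, because $q$ is periodic. By (9),
$$\zeta_1=(\phi^s)'+O(qz^{\ell-1}).$$

**Step 3: conclusion.** We have $\zeta_1=u_1+O(z^{-a})$, so (7) and (5) give $W(\zeta_1,\eta_2)=1+O(q)$. Put
$$\zeta_2=\eta_2/W(\zeta_1,\eta_2).$$
The denominator is periodic, so $L\zeta_2=0$ and $W(\zeta_1,\zeta_2)=1$. By Lemma 3(b),
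$$\zeta_2=u_2+O(z^{-a})=\kappa z^\ell+O(z^{\ell-r}\log^\sigma z).$$
Finally, (6) reads
$$\Theta=W(\Theta,\zeta_2)\,\zeta_1+W(\zeta_1,\Theta)\,\zeta_2.$$
Both Wronskians tend to zero. By (5), they are convergent power series in $q=e^{-2\pi iz}$ without constant term, with coefficients holomorphic on $B$. This proves Theorem 2. ∎

The proof also identifies the correction to $\partial_z\phi^s$, which [BM] only bounds. For any $a$ prescribed in advance, $\zeta_1$ can be chosen so that
$$\zeta_1=\tfrac12(\phi^u+\phi^s)'+\pi i(\phi^u-\phi^s)+O(z^{-a}e^{-2\pi iz}).$$
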